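\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\widehat{k}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\pl}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ds}{\,d\sigma}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

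\begin{document}

\title[Minkowski Inequality and Uniqueness of Static Black Holes]{The Minkowski Inequality in All Dimensions and the Uniqueness of Kottler Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Minkowski inequality, with rigidity, in asymptotically locally hyperbolic (ALH) static vacuum spaces of every dimension $n\geq 3$. The number and the topology of the horizons are arbitrary, and for flat or hyperbolic infinity the hypersurface need not be outer-minimizing. Harvie and Wang obtained the inequality for $n=3$ under two topological hypotheses, by way of a regularity theorem for weak inverse mean curvature flow. Our proof does not need the flow to become smooth.

We also extend the Chru\'sciel-Simon gradient estimate for the static potential to all surface gravities and all dimensions. It follows that a $3$-dimensional ALH static space with hyperbolic infinity is a Kottler space as soon as a horizon of maximal surface gravity has genus at least that of infinity. This was known for non-positive mass by work of Lee-Neves and Borghini. For spherical infinity we show that the maximal surface gravity is at least $\sqrt{n(n-2)}$, whatever the horizons are, and that the critical AdS-Schwarzschild space is the only case of equality.
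\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

An asymptotically flat static vacuum black hole is a Schwarzschild black hole. When the cosmological constant is negative, the known analogues of this theorem restrict the dimension, the topology of the horizons, or the sign of the mass. The purpose of this paper is to remove several of these restrictions.

We first recall the models. Let $n\geq3$, and let $(\hS^{n-1},\hg)$ be a closed connected manifold of area $w$ with $\Ric_{\hg}=(n-2)\kk\,\hg$, where $\kk\in\{-1,0,1\}$. For $s>0$ with $ns^2+(n-2)\kk>0$, the \emph{Kottler space} of horizon radius $s$ is
\begin{equation}\label{kottler}
M=[s,\infty)\times\hS,\qquad g=V^{-2}d\rho^2+\rho^2\hg,\qquad V^2=\rho^2+\kk-2m\rho^{2-n},
\end{equation}
where $2m=s^n+\kk s^{n-2}$. Its horizon $\{\rho=s\}$ has surface gravity $|DV|=\frac12\big(ns+(n-2)\kk s^{-1}\big)$. If $\hS$ is the round sphere, \eqref{kottler} is AdS-Schwarzschild space.

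\begin{Definition}\label{def}
An \textbf{asymptotically locally hyperbolic (ALH) static system} $(M^n,g,V)$ is a smooth connected Riemannian manifold with non-empty compact boundary, together with $V\in C^\infty(M)$, such that:
\begin{enumerate}
\item The static vacuum equations hold:
\begin{equation}\label{static}
D^2V=V(\Ric+ng),\qquad \Delta V=nV.
\end{equation}
\item The complement of a compact set is diffeomorphic to $(\rho_0,\infty)\times\hS$. With $\bar V=(\rho^2+\kk)^{1/2}$ and $\bar g=\bar V^{-2}d\rho^2+\rho^2\hg$, we have there
\begin{equation}\label{alh}
|g-\bar g|_{\bar g}+|\bar D(g-\bar g)|_{\bar g}=o(\rho^{-2}),\qquad |V-\bar V|+|d(V-\bar V)|_{\bar g}=o(\rho^{-1}).
\end{equation}
\item $V>0$ in the interior, and $\pl M=\{V=0\}$ is a regular level set. Its components $\pl_1M,\dots,\pl_JM$ are called \emph{horizons}.
\end{enumerate}
\end{Definition}

On $\pl_jM$ the surface gravity $\kappa_j=|DV|$ is constant. Let $\cR_j$ be the integral of the scalar curvature of $\pl_jM$, and put
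\[
\gamma_j=\frac{\cR_j}{n(n-1)|\pl_jM|+\cR_j}\,\kappa_j|\pl_jM| .
\]
The denominator is positive by Theorem \ref{HK}. For $n=3$ we have $\cR_j=4\pi\chi(\pl_jM)$. For a bounded set $\Omega\subset M$, let $\cA(\Omega)$ be the infimum of the perimeters of the bounded open subsets of $M$ containing $\overline\Omega\cup\pl M$. This is the least area needed to enclose $\Omega$ and all the horizons.

\begin{Theorem}[Minkowski Inequality in All Dimensions]\label{main}
Let $(M^n,g,V)$, $n\geq3$, be an ALH static system. Let $\Omega$ be a bounded open subset of the interior of $M$, possibly empty or disconnected, with smooth boundary
\[
\pl\Omega=\pl_1M\sqcup\dots\sqcup\pl_KM\sqcup\Sigma,\qquad 0\leq K\leq J,
\]
where $\Sigma$ lies in the interior. Let $H_+$ be the positive part of the outward mean curvature of $\Sigma$. Then
\begin{equation}\label{mink}
\frac1{n-1}\int_\Sigma VH_+\ds-n\int_\Omega V\dv+\frac2{n-2}\sum_{j=1}^J\gamma_j\ \geq\ \kk\,w^{\frac1{n-1}}\cA(\Omega)^{\frac{n-2}{n-1}} .
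\end{equation}
Equality holds if and only if $(M,g,V)$ is a Kottler space \eqref{kottler} and $\Omega=\{s<\rho<\rho_1\}$ for some $\rho_1\geq s$.
\end{Theorem}

\begin{Remark}\label{compare}
Harvie and Wang \cite[Theorem 1.2]{HW} state \eqref{mink} for $n=3$, $K\geq1$ and $\Sigma$ connected and outer-minimizing, with $|\Sigma|$ in place of $\cA(\Omega)$ and the sum restricted to $j\leq K$. They assume
\[
\text{(T1)}\quad \min_j\chi(\pl_jM)\leq\chi(\hS),\qquad\qquad \text{(T2)}\quad \chi(\pl_jM)\leq0\ \text{ for all } j>K,
\]
and they raise the problems of removing these hypotheses and of treating $n>3$. Theorem \ref{main} gives the inequality in their form, for all $n$ and without (T1), in each of the following cases:
\begin{itemize}
\item $\kk=1$, $\Sigma$ is outer-minimizing (so $\cA(\Omega)\geq|\Sigma|$), and $\sum_{j>K}\gamma_j\leq0$;
\item $\kk=0$, $H\geq0$, and $\sum_{j>K}\gamma_j\leq0$;
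\item $\kk=-1$, $H\geq0$, and $K=J$ (so $\cA(\Omega)\leq|\Sigma|$).
\end{itemize}
The condition on the sum is weaker than (T2). If $\kk=-1$ and $K<J$, the exterior horizons enter both sides of \eqref{mink}, and the two inequalities are not directly comparable.
\end{Remark}

\begin{Remark}
Exterior horizons with $\gamma_j>0$ cannot in general be left out of the sum. Take for $\Omega$ a small geodesic ball in AdS-Schwarzschild space, centered at a point where $V<1$. Without $\gamma_1$, inequality \eqref{mink} fails, even with $|\Sigma|$ in place of $\cA(\Omega)$.
\end{Remark}

Inequality \eqref{mink} originates with Brendle-Hung-Wang \cite{BHW}, for star-shaped hypersurfaces of AdS-Schwarzschild space. Ge-Wang-Wu-Xia \cite{GWWX} treated the other Kottler spaces. Harvie \cite{Har} reached outer-minimizing hypersurfaces of hyperbolic space for $n\leq7$ by showing that weak inverse mean curvature flow (IMCF) eventually becomes smooth; see also \cite{ES}. The proof in \cite{HW} rests on a regularity theorem of this kind, which is where $n=3$ and (T1) are used.

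\subsection{Consequences for Black Hole Uniqueness}
We will see that $\cA(\varnothing)=|\pl M|$. So every ALH static system satisfies
\begin{equation}\label{horizon_mink}
\frac2{n-2}\sum_{j=1}^J\gamma_j\geq\kk\,w^{\frac1{n-1}}|\pl M|^{\frac{n-2}{n-1}},
\end{equation}
with equality only for Kottler spaces. Our second main result complements this integral inequality with a pointwise one.

\begin{Theorem}[Comparison with Kottler Space]\label{comparison}
Let $(M^n,g,V)$ be an ALH static system and let $\kappa=\max_j\kappa_j$. Then $\kappa^2\geq n(n-2)\kk$. Let
\begin{equation}\label{s}
s=\frac1n\Big(\kappa+\sqrt{\kappa^2-n(n-2)\kk}\Big)
\end{equation}
be the horizon radius of the largest Kottler space with surface gravity $\kappa$, and let $W_0$ be the function for which $|DV|^2=W_0(V)$ in that space. Either $(M,g,V)$ is this Kottler space, or all of the following hold:
\begin{enumerate}
\item $|DV|^2<W_0(V)$ in the interior of $M$.
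\item Each horizon with $\kappa_j=\kappa$ has scalar curvature $>(n-1)(n-2)\kk s^{-2}$ everywhere.
\item $\sum_j\kappa_j|\pl_jM|<\kappa\,w\,s^{n-1}$.
\end{enumerate}
\end{Theorem}

For $n=3$, $\kk=-1$ and $\kappa\leq1$, which means that the reference space has $m\leq0$, the gradient estimate is due to Chru\'sciel-Simon \cite{CS}, following Beig-Simon \cite{BS}. In the same range, (3) and the rigidity statement are due to Borghini \cite{Bor}, who pointed out that the gradient estimate was the only obstacle to positive mass. Our contribution to Theorem \ref{comparison} is to overcome this obstacle. We now go through the three types of infinity.

\begin{Theorem}[Static Black Holes with Positively Curved Infinity]\label{spherical}
Let $(M^n,g,V)$ be an ALH static system with $\kk=1$. Then $\max_j\kappa_j\geq\sqrt{n(n-2)}$. Equality holds only for the Kottler space with $s=\sqrt{(n-2)/n}$.
\end{Theorem}

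In \cite[Theorem 1.5]{HW} this is shown for $n=3$ when at most one horizon is a sphere. The metric $V^2d\theta^2+g$, with $\theta\in\mathbb R/2\pi\lambda\mathbb Z$, is Einstein and has cone angle $2\pi\lambda\kappa_j$ along $\pl_jM$. We therefore obtain:

\begin{Corollary}
If an ALH static system yields in this way a smooth Poincar\'e-Einstein filling of $S^{n-1}\times S^1(\lambda)$, then $\lambda\leq1/\sqrt{n(n-2)}$. Equality holds only for the critical AdS-Schwarzschild metric.
\end{Corollary}

For $n=3$ this is the threshold proposed by Chang-Yang-Zhang \cite{CYZ} for arbitrary fillings.

\begin{Theorem}[Uniqueness of Static Black Holes with Ricci-Flat Infinity]\label{flat}
Let $(M^n,g,V)$ be an ALH static system with $\kk=0$. Suppose that $\sum_j\gamma_j\leq0$, or that some horizon of maximal surface gravity has a point of non-positive scalar curvature. Then $J=1$ and $(M,g,V)$ is a Kottler space.
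\end{Theorem}

By \cite{GL}, the second condition holds if that horizon is a torus $T^{n-1}$. For $n=3$, each condition is weaker than the hypothesis of \cite[Theorem 1.8]{HW} that no horizon is a sphere.

\begin{Theorem}[Uniqueness of Static Black Holes with Hyperbolic Infinity]\label{hyperbolic}
Let $(M^n,g,V)$ be an ALH static system with $\kk=-1$, and let $\pl_1M$ have maximal surface gravity. Assume one of the following:
\begin{enumerate}
\item $n=3$ and $\chi(\pl_1M)\leq\chi(\hS)$.
\item $n=4$, $\hS$ is orientable, and $\pl_1M$ is diffeomorphic to $\hS$.
\item $n\geq4$, and the Yamabe constant of $\pl_1M$ is at most that of $(\hS,\hg)$.
\end{enumerate}
Then $J=1$ and $(M,g,V)$ is a Kottler space.
\end{Theorem}

Lee-Neves \cite{LN} and Borghini \cite{Bor} proved case (1) when $\kappa_1\leq1$. For connected boundary and non-negative mass, Harvie and Wang obtained a reverse Penrose inequality, and uniqueness within a class of graphs \cite[Theorem 1.11, Corollary 1.12]{HW}. By Theorem \ref{hyperbolic} their inequality is always an equality, and the graph hypothesis is unnecessary. A different kind of uniqueness, in which the metric of the horizon is prescribed, was recently obtained by Gravel \cite{Gra}.

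\subsection{Further Directions}
We do not prove the uniqueness of AdS-Schwarzschild space when $\kappa>\sqrt{n(n-2)}$. Two models share such a surface gravity, and Theorem \ref{comparison} is sharp only for the larger one. For $n=3$ and $\kk\leq0$, we do not exclude a horizon with the topology of $\hS$ accompanied by spherical horizons of larger surface gravity. Finally, for $\kk=1$ and $K=J$, we do not know whether $\cA(\Omega)$ can be replaced by $|\Sigma|$ when $\Sigma$ is only mean-convex.

\subsection{Methods and Structure of the Paper}
Section \ref{sec:prelim} describes the geometry near the horizons and at infinity.

Section \ref{sec:HK} proves the Heintze-Karcher inequality, with the constants of Fogagnolo-Pinamonti \cite{FP}, for boundaries that may be singular. We use Brendle's method \cite{Bre} of following geodesics of $V^{-2}g$. The horizon terms come from comparing the area carried by these geodesics with the area of hypersurfaces parallel to the horizon.

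Section \ref{sec:flow} constructs a monotone quantity $Q(t)$ along weak IMCF. It is a time-integrated version of the quantity of \cite{BHW,HW}. The flow starts from $\Sigma$ and all exterior horizons at once, so it never has to jump over a horizon.

Section \ref{sec:limit} replaces the regularity theory. We bound $Q$ from below by the expected limit minus a multiple of the Heintze-Karcher deficit. The same deficit bounds the rate at which $Q$ decreases. So if $Q$ fell below the expected limit, it would diverge faster than the enclosed volume allows.

Section \ref{sec:proof} completes the proof of Theorem \ref{main}. Section \ref{sec:app} proves Theorem \ref{comparison} and the uniqueness theorems. For positive mass, the elliptic inequality of \cite{BS,CS} has a zeroth-order term of the wrong sign. We get around this by sweeping through the Kottler family, starting from very large mass, so that only the strong maximum principle is needed. Lowering the curvature parameter of the barriers slightly prevents contact at infinity.

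\begin{Notation}
$D$ is the Levi-Civita connection of $g=\langle\cdot,\cdot\rangle$. A hypersurface has outward unit normal $\nu$, second fundamental form $A$ with trace-free part $\mathring A$, and mean curvature $H=\tr A$. We set
\[
a=\frac{n-2}{n-1}.
\]
The letters $c$ and $C$ denote positive constants.
\end{Notation}

\section{Preliminaries on ALH Static Systems}\label{sec:prelim}

\subsection{Geometry Near the Horizons}
By \eqref{static}, $g$ has scalar curvature $-n(n-1)$ and $D^2V=0$ on $\pl M$. Hence each horizon is totally geodesic and $\kappa_j$ is constant. The Gauss equation reads
\begin{equation}\label{gauss}
-2\Ric(\nu,\nu)=n(n-1)+R_{\pl M}.
\end{equation}
Let $r$ be the distance to $\pl M$. Since $\pl_r^2V=(\Ric(\pl_r,\pl_r)+n)V$, near $\pl_jM$ we have $V=\kappa_jr+\frac{\kappa_j}6(\Ric(\nu,\nu)+n)r^3+O(r^4)$. Therefore
\begin{equation}\label{W_horizon}
D\log V=r^{-1}Dr+O(r),\qquad |DV|^2=\kappa_j^2+(\Ric(\nu,\nu)+n)V^2+O(V^3).
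\end{equation}
By the second variation of area, the component of $\{r=\epsilon\}$ near $\pl_jM$ has area
\begin{equation}\label{parallel}
|\pl_jM|+\tfrac12B_j\epsilon^2+o(\epsilon^2),\qquad B_j=\tfrac12\big(n(n-1)|\pl_jM|+\cR_j\big).
\end{equation}
In the \emph{optical metric} $\widetilde g=V^{-2}g$ the horizons are infinitely far away. The next lemma says that geodesics of $\widetilde g$ approach them almost orthogonally.

\begin{Lemma}\label{collar}
For every sufficiently small $r_0>0$ there is a constant $C$ with the following property. Let a geodesic of $\widetilde g$ enter $\{r<r_0\}$ from outside, let $e$ be its $g$-unit tangent, and let $\theta=\langle e,Dr\rangle$. From then on $\theta<0$ and $1+\theta\leq Cr^2$, and the remaining $g$-length is at most $3r_0$.
\end{Lemma}

\begin{proof}
The geodesic equation is $D_ee=-D\log V+\langle D\log V,e\rangle e$. We have $D^2r=O(r)$ and $D^2r(Dr,\cdot)=0$. So by \eqref{W_horizon}, in terms of $g$-arclength,
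\[
\theta'=-\frac{1-\theta^2}r+O(r)\sqrt{1-\theta^2}.
\]
At entry $\theta\leq0$, and $\theta'\leq-1/(2r_0)$ as long as $-\frac12\leq\theta\leq0$. Thus $\theta$ is at most $-\frac12$ after length $r_0$ and remains so. This gives the length bound. Where $\theta^2<1$ we find $(r^{-1}\sqrt{1-\theta^2})'=O(1)$. Hence $1+\theta\leq1-\theta^2\leq Cr^2$.
\end{proof}

\subsection{Geometry of the End}
From \eqref{alh} we obtain, as $\rho\to\infty$,
\begin{equation}\label{end}
|DV|^2-V^2\to-\kk,\qquad |D\log\rho|=1+O(\rho^{-2}),\qquad H_{\{\rho=\mathrm{const}\}}=n-1+O(\rho^{-2}).
\end{equation}
Both of our rigidity arguments end with the following standard fact; compare \cite[Lemma 7.3]{HW}.

\begin{Lemma}\label{warped}
Suppose that an ALH static system has the form $M=[s,\infty)\times\pl M$, $g=V^{-2}d\psi^2+\psi^2g_0$, with $V=V(\psi)$. Then it is a Kottler space \eqref{kottler}.
\end{Lemma}

\begin{proof}
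The equation $\Delta V=nV$ reads $(\psi^{n-1}(V^2)')'=2n\psi^{n-1}$. So $V^2=\psi^2+k-2m\psi^{2-n}$ for constants $k$ and $m$, and $k=\kk$ by \eqref{end}. As $L\to\infty$, the spaces $(\{V=L\},L^{-2}g)$ converge to $(\pl M,g_0)$, and by \eqref{alh} also to $(\hS,\hg)$. These two are therefore isometric.
\end{proof}

\section{The Heintze-Karcher Inequality for Singular Boundaries}\label{sec:HK}

\begin{Definition}
Let $U\subset M$ be a bounded open set containing $\pl M$, and let $S=\overline U\setminus U$. We call $U$ \textbf{admissible} if there is a relatively open set $S_{\rm reg}\subset S$ of finite area such that:
\begin{enumerate}
\item Near each point of $S_{\rm reg}$, $U$ is the subgraph of a function lying in $W^{2,p}$ for all $p<\infty$.
\item $H>0$ almost everywhere on $S_{\rm reg}$.
\item $S_{\rm reg}$ contains every point at which a smooth ball in $U$ touches $S$.
\end{enumerate}
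Integrals over $S$ are taken over $S_{\rm reg}$.
\end{Definition}

For smooth $S$, inequality \eqref{hk} below is due to Fogagnolo-Pinamonti \cite{FP}, who derive it from a Reilly-type formula.

\begin{Theorem}[Heintze-Karcher Inequality]\label{HK}
In an ALH static system, $B_j>0$ for all $j$. Put $c_j=|\pl_jM|/B_j$. Every admissible $U$ satisfies $|S|\geq|\pl M|$ and
\begin{equation}\label{hk}
\int_S\frac VH\ds\geq\frac n{n-1}\int_UV\dv+\sum_{j=1}^Jc_j\kappa_j|\pl_jM| .
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{end}, large coordinate slices bound admissible sets. So it suffices to prove all the claims for a given admissible $U$.

\emph{Step 1: rays.} For $x\in S_{\rm reg}$, let $\tau\mapsto\Phi(x,\tau)$ be the unit speed geodesic of $\widetilde g$ leaving $x$ in the direction $-\nu$. Let $T(x)\in[0,\infty]$ be the time up to which it realizes the $\widetilde g$-distance to $S$. We call this part of the geodesic the \emph{ray} of $x$.

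Each point of $U\setminus\pl M$ has a nearest point on $S$, which lies in $S_{\rm reg}$ by (3). So the rays cover $U\setminus\pl M$. As usual, $\Phi$ is injective on $\{0<\tau<T(x)\}$. By (1), $\Phi$ is locally in $W^{1,p}$ with $p>n$. It therefore maps null sets, such as the graph of $T$, to null sets, and the area formula holds for it \cite{MM}.

At almost every $x$ the normal $\nu$ is differentiable and $S$ has a second order expansion. For such $x$ we have $T(x)>0$, and along the ray $d\Phi$ is the same as for a smooth hypersurface osculating $S$ at $x$. There is no focal point before $T(x)$, by comparison with the distance spheres that are centered on the ray and touch $S$ at $x$. Let $\cJ$, $A$, $H$ be the area ratio, second fundamental form and mean curvature, with respect to $g$, of the parallel hypersurfaces along the ray. Let $h=H/V$. These hypersurfaces move with velocity $-V\nu$, and \eqref{static} gives $\Delta_SV+H\pl_\nu V+V\Ric(\nu,\nu)=0$ on any hypersurface. So, as in \cite{Bre},
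\begin{equation}\label{riccati}
\pl_\tau\cJ=-V^2h\cJ,\qquad \pl_\tau h=|A|^2,\qquad \Phi^*d\mathrm{vol}=V\cJ\,d\tau\,d\sigma .
\end{equation}
In particular $h$ is positive and non-decreasing, and $\cJ\leq1$ is decreasing. Integrating $\pl_\tau(\cJ/h)$ gives
\begin{equation}\label{ray}
\frac VH(x)=\int_0^{T(x)}\Big(\frac n{n-1}+\frac{|\mathring A|^2}{H^2}\Big)V^2\cJ\,d\tau+\lim_{\tau\to T(x)}\frac{\cJ}h .
\end{equation}

\emph{Step 2: the horizons.} Fix $r_0$ as in Lemma \ref{collar} with $\{r\leq r_0\}\subset U$. A ray with $T=\infty$ tends to exactly one horizon. Let $S^j$ be the set of $x$ whose ray tends to $\pl_jM$, and let $\cJ_\infty$ and $h_\infty\in(0,\infty]$ be the limits of $\cJ$ and $h$ along it.

Fix $j$ and work in the collar of $\pl_jM$. For $\epsilon<r_0$, let $S_\epsilon$ be the set of $x$ whose ray crosses $\{r=\epsilon\}$ at a time $\tau_\epsilon(x)<T(x)$. By Lemma \ref{collar} this time is unique, and $S_\epsilon$ decreases to $S^j$ as $\epsilon\to0$. Along a ray $dr=\theta V d\tau$. So the area and coarea formulas give, for almost every $\epsilon$,
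\begin{equation}\label{flux}
\int_{S_\epsilon}\cJ(x,\tau_\epsilon)\ds=\int_{\{r=\epsilon\}}|\theta|\ds .
\end{equation}
Since $|\theta|\to1$ uniformly as $\epsilon\to0$, we obtain
\begin{equation}\label{J_infty}
\int_{S^j}\cJ_\infty\ds=|\pl_jM| .
\end{equation}
As $\cJ_\infty\leq1$, this shows that $|S|\geq|\pl M|$.

Subtract \eqref{J_infty} from \eqref{flux}, and use $|\theta|\leq1$ and \eqref{parallel}. This gives
\[
\int_{S^j}\big(\cJ(x,\tau_\epsilon)-\cJ_\infty\big)\ds\leq\tfrac12B_j\epsilon^2+o(\epsilon^2).
\]
On the other hand, by \eqref{riccati},
\[
\cJ(x,\tau_\epsilon)-\cJ_\infty=\int_0^\epsilon h\cJ\frac V{|\theta|}\,dr\geq h(x,\tau_\epsilon)\,\cJ_\infty\,\tfrac12\kappa_j\epsilon^2(1-o(1)).
\]
Fatou's lemma yields $\kappa_j\int_{S^j}h_\infty\cJ_\infty\ds\leq B_j$. In particular $B_j>0$. By the Cauchy-Schwarz inequality for the measure $\cJ_\infty d\sigma$,
\begin{equation}\label{CS}
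\int_{S^j}\frac{\cJ_\infty}{h_\infty}\ds\geq\frac{\kappa_j|\pl_jM|^2}{B_j}=c_j\kappa_j|\pl_jM| .
\end{equation}
Integrating \eqref{ray} over $S$ now gives \eqref{hk}.
\end{proof}

For the case of equality we use the following result, stated here in the static vacuum setting.

\begin{Theorem}[\cite{BFP}, Theorem 1.1]\label{BFP}
Suppose that $\pl M$ is connected, and that $U\supset\pl M$ is bounded by a smooth connected hypersurface with $H>0$. If equality holds in \eqref{hk}, then $U=[s,\psi_1)\times\pl M$ with $g=V^{-2}d\psi^2+\psi^2g_0$ and $V=V(\psi)$.
\end{Theorem}

\begin{Lemma}\label{HK_equality}
Let $U$ be admissible, with equality in \eqref{hk}.
\begin{enumerate}
\item $S_{\rm reg}$ is smooth and totally umbilical, and $H\geq c>0$ on it.
\item Suppose also that $S=S_{\rm reg}$ and that one component $U'$ of $U$ contains $\pl M$. Then $J=1$, and $U'$ is a warped product as in Theorem \ref{BFP}.
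\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{ray}, $\mathring A=0$ along almost every ray, and so almost everywhere on $S_{\rm reg}$. The Codazzi equation holds distributionally on $W^{2,p}$ hypersurfaces, by approximation. Since $n\geq3$, it expresses $dH$ as a constant multiple of $\Ric(\nu,\cdot)$. Thus $H\in C^1$, and Schauder estimates show inductively that $S_{\rm reg}$ is smooth.

Along an umbilical ray, \eqref{riccati} shows that $\varrho=(n-1)/h$ satisfies $\pl_\tau\varrho=-V^2$, and that $\cJ$ is proportional to $\varrho^{n-1}$. The final value of $\varrho$ is
\[
\varrho_*(x)=(n-1)\frac VH(x)-\int_0^{T(x)}V^2\,d\tau .
\]
For almost every $x$ with $T(x)<\infty$, the limit in \eqref{ray} vanishes, so $\varrho_*(x)=0$. Equality in \eqref{CS} makes $h_\infty$ constant almost everywhere on $S^j\cap\{\cJ_\infty>0\}$. Hence, outside a null set, $\varrho_*$ takes finitely many values. The integral in $\varrho_*$ is bounded, by Lemma \ref{collar}. This proves (1).

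In case (2), $S$ is smooth and compact, so the cut time $T:S\to(0,\infty]$ is continuous. By Lemma \ref{collar}, the part of a ray in $\{r<\epsilon\}$ contributes $O(\epsilon^2)$ to $\int V^2d\tau$. So $\varrho_*$ is continuous, and hence locally constant. By \eqref{J_infty} it is positive on some component $S'$ of $S$ bounding $U'$. On $S'$ we have $T=\infty$ almost everywhere, and thus everywhere.

The map $\Phi:S'\times(0,\infty)\to U'\setminus\pl M$ is now an injective local diffeomorphism. It is proper because $\tau$ is the distance to $S$, so it is onto. Therefore $S'$ is the whole boundary of $U'$. The sets $S^j$ are non-empty, open by Lemma \ref{collar}, and partition $S'$, so $J=1$. Integrating \eqref{ray} over $S'$ gives equality in \eqref{hk} for $U'$, and Theorem \ref{BFP} applies.
\end{proof}

\section{A Monotone Quantity for Weak Inverse Mean Curvature Flow}\label{sec:flow}

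\subsection{The Weak Flow}
Let $\Omega$ be as in Theorem \ref{main}, and let $N$ be the closure of $M\setminus\overline\Omega$. Its boundary $\pl N$ consists of $\Sigma$ and the horizons $\pl_jM$ with $j>K$. We run the weak IMCF of Huisken-Ilmanen \cite{HI} in $N$, starting from $\pl N$. To match their setting of a complete manifold without boundary, one can join two copies of $M$ by necks $\pl M\times[0,1]$ and include the necks in the initial set.

By \eqref{end}, for large $\rho$ the functions
\[
u_\pm=(n-1)(\log\rho\pm\rho^{-1})
\]
are a smooth subsolution ($u_+$) and supersolution ($u_-$) of $\Div(Du/|Du|)=|Du|$. So \cite[Theorem 3.1]{HI} provides a proper, locally Lipschitz weak solution $u\geq0$ on $N$ with $u=0$ on $\pl N$. Extend it by zero to $M$, and set $\Omega_t=\{u<t\}$ and $\Sigma_t=\pl\Omega_t$ for $t>0$. We use the following facts from \cite[Sections 1--3]{HI}, which hold in every dimension.

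\begin{enumerate}
\item[(F1)] Along a sequence $\epsilon\to0$, $u$ is the locally uniform limit of smooth solutions of
\[
\Div\frac{Du_\epsilon}{\sqrt{|Du_\epsilon|^2+\epsilon^2}}=\sqrt{|Du_\epsilon|^2+\epsilon^2},\qquad u_\epsilon=0\text{ on }\pl N,
\]
defined on an exhaustion of $N$. For each $t$, the sets $\{u_\epsilon\leq t\}$ eventually lie in a fixed compact subset of $N$, on which $|Du_\epsilon|$ is uniformly bounded.
\item[(F2)] $\Omega_t$ minimizes $|\pl F|-\int_F|Du|\dv$ among bounded sets $F$ containing the initial set, and $e^{-t}|\Sigma_t|$ is constant for $t>0$.
\item[(F3)] For almost every $t$, $\Sigma_t$ has bounded weak mean curvature, and $H=|Du|>0$ almost everywhere on it.
\end{enumerate}

By (F2), $\Omega_t$ is an almost minimizer of perimeter, locally uniformly in $t>0$. We recall the standard consequences \cite{Mag,Sim}. After changing $\Omega_t$ by a null set, it is open and $\Sigma_t\subset\{u=t\}$ is the support of its perimeter measure. Both $\Omega_t$ and its complement fill a definite fraction of every small ball centered on $\Sigma_t$. All tangent cones are area-minimizing, and $\Sigma_t$ is a $C^{1,\alpha}$ hypersurface near any point where a tangent cone is a hyperplane. The other points form a closed set of dimension at most $n-8$.

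\begin{Lemma}\label{flow}
The set $\Omega_t$ is admissible for almost every $t$. Moreover $|\Sigma_t|=e^t\cA(\Omega)$ for $t>0$, $\cA(\Omega)\geq|\pl M|$, and for large $t$
\begin{equation}\label{C0}
C^{-1}e^{\frac t{n-1}}\leq\rho\leq Ce^{\frac t{n-1}}\quad\text{on }\Sigma_t .
\end{equation}
\end{Lemma}

\begin{proof}
By (F3) and the Calder\'on-Zygmund estimates, the regular part of $\Sigma_t$ is of class $W^{2,p}$. At a point touched by a ball, a tangent cone lies in a half-space and so is a hyperplane. This proves admissibility.

Write $|\Sigma_t|=e^t\cA_0$. By the coarea formula, $|\Sigma_t|-\int_{\Omega_t}|Du|\dv=\cA_0$. So (F2) gives $\cA_0\leq\cA(\Omega)$. The reverse inequality follows from $\cA(\Omega)\leq|\Sigma_t|$ as $t\to0$. Theorem \ref{HK} then gives $\cA(\Omega)\geq|\pl M|$. Finally, the comparison principle \cite[Theorem 2.2]{HI} gives $u_+-C\leq u\leq u_-+C$ in the end, which is \eqref{C0}.
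\end{proof}

Thin collars of $\pl M$ show that $\cA(\varnothing)\leq|\pl M|$. Hence $\cA(\varnothing)=|\pl M|$, as claimed in the introduction.

\subsection{Growth of the Total Mean Curvature}
Estimates of the following type appear in \cite{Wei,McC,Har,HW} for $n\leq7$ and outer-minimizing initial data. We argue directly with the equation in (F1), which needs neither assumption.

\begin{Proposition}\label{growth}
For almost every $t>0$,
\begin{equation}\label{growth_eq}
e^{-at}\int_{\Sigma_t}VH\ds\leq\int_\Sigma VH_+\ds+2\int_0^te^{-at'}\int_{\Sigma_{t'}}\pl_\nu V\ds\,dt' .
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: a pointwise inequality.} Put
\[
\Theta=\sqrt{|Du_\epsilon|^2+\epsilon^2},\qquad \xi=\frac{Du_\epsilon}\Theta,\qquad \mu=\frac\epsilon\Theta,\qquad \Pi=I-\xi\otimes\xi,\qquad f=V\Theta .
\]
Then $\Div\xi=\Theta$, $\Pi\xi=\mu^2\xi$, $D\xi=\Theta^{-1}\Pi\,D^2u_\epsilon$ and $D_\xi\xi=\Theta^{-1}\Pi D\Theta$. Consider the vector field
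\[
Y=V(\Theta\xi-D_\xi\xi)-\Pi DV=f\xi-\Theta^{-1}\Pi Df .
\]
The Ricci identity gives $\Div(\Theta\xi-D_\xi\xi)=\Theta^2-\tr((D\xi)^2)-\Ric(\xi,\xi)$. Together with \eqref{static}, this yields
\[
\Div Y=V\big(\Theta^2-\tr((D\xi)^2)\big)+2\langle Du_\epsilon,DV\rangle-nV\mu^2 .
\]
The endomorphism $D\xi$ is conjugate to the symmetric tensor $\mathcal B=\Theta^{-1}\Pi^{1/2}D^2u_\epsilon\,\Pi^{1/2}$. We have $\langle\mathcal B,\Pi\rangle=\Theta-\Theta^{-1}\mu^2\xi(\Theta)$ and $|\Pi|^2=n-1+\mu^4$. Expanding $|\mathcal B-\frac\Theta{n-1}\Pi|^2\geq0$ gives
\[
\tr((D\xi)^2)\geq\frac{\Theta^2-2\mu^2\xi(\Theta)}{n-1}-\epsilon^2 .
\]
Therefore
\begin{equation}\label{divY}
\Div Y\leq aV|Du_\epsilon|^2+2\langle Du_\epsilon,DV\rangle+\frac{2V\mu^2\xi(\Theta)}{n-1}+2\epsilon^2V .
\end{equation}
The second expression for $Y$ gives
\begin{equation}\label{Ydot}
\langle Y,Df\rangle\leq f\,\xi(f),\qquad \langle Y,Du_\epsilon\rangle=V|Du_\epsilon|^2-\mu^2\xi(f).
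\end{equation}
On $\pl N$ the field $\xi$ is normal. If $\nu$ points into $N$, then
\begin{equation}\label{Ybdry}
\langle Y,\nu\rangle=|\xi|^2VH-\mu^2\pl_\nu V .
\end{equation}

\emph{Step 2: integration.} Let $\beta=|\log\epsilon|^{-1/2}$, so that $\beta\to0$ and $\epsilon^\beta\to0$. The weight $f^\beta$ will remove the last term in \eqref{Ybdry}. Let $\eta:\mathbb R\to[0,1]$ be smooth and non-increasing, with $\eta(0)=1$ and $\eta(t)=0$ for large $t$. Set $\phi(t)=e^{-at}\eta(t)$.

The field $\phi(u_\epsilon)f^\beta Y$ is continuous, lies in $W^{1,1}$, and is supported in a fixed compact set. By the divergence theorem, \eqref{divY} and \eqref{Ydot},
\begin{equation}\label{integrated}
-\int_Nf^\beta(\phi'+a\phi)V|Du_\epsilon|^2\leq\int_{\pl N}f^\beta\langle Y,\nu\rangle+2\int_Nf^\beta\phi\,\langle Du_\epsilon,DV\rangle+\mathcal E .
\end{equation}
Here $\phi$ and $\phi'$ are evaluated at $u_\epsilon$, and
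\[
\mathcal E=\int_N\phi\;\xi\Big(\frac{\beta f^{1+\beta}}{1+\beta}\Big)+\int_N\Big(\frac{2\phi}{n-1}-\phi'\Big)V^{1+\beta}\,\xi\Big(\frac{\epsilon^2\Theta^{\beta-1}}{\beta-1}\Big)+\int_Nf^\beta\big(2\epsilon^2\phi V-\phi'\epsilon\mu\,\xi(V)\big).
\]
Recall that $\epsilon\leq\Theta\leq C$. The last integral is $O(\epsilon)$. Each of the first two has the form $\int_N\zeta\,\xi(G)$, where $\zeta$ is bounded in $C^1$ and $G\to0$ uniformly. Since $\xi$ and $\Div\xi$ are bounded, integration by parts shows that these integrals tend to zero. So $\mathcal E\to0$.

Next, $f^\beta\mu^2\leq V^\beta\epsilon^\beta\to0$ and $f^\beta\leq1+o(1)$. By \eqref{Ybdry}, the upper limit of the boundary term is at most $\int_\Sigma VH_+\ds$. Also $(f^\beta-1)\Theta\to0$ boundedly in the interior, so $f^\beta$ may be dropped from the two remaining integrals in \eqref{integrated}.

Finally, $Du_\epsilon\to Du$ weakly in $L^2_{\rm loc}$, and $-(\phi'+a\phi)=-e^{-at}\eta'\geq0$. Lower semicontinuity, the coarea formula and (F3) give
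\[
-\int_0^\infty\eta'e^{-at}\int_{\Sigma_t}VH\ds\,dt\leq\int_\Sigma VH_+\ds+2\int_0^\infty\eta\,e^{-at}\int_{\Sigma_t}\pl_\nu V\ds\,dt .
\]
Letting $\eta$ tend to a step function proves \eqref{growth_eq} at Lebesgue points.
\end{proof}

\subsection{Monotonicity}
Set $\Omega_0=\Omega$, and define
\[
v(t)=n\int_{\Omega_t}V\dv+(n-1)\sum_{j=1}^Jc_j\kappa_j|\pl_jM|,\qquad E=\sum_{j=1}^J\big(1-(n-1)c_j\big)\kappa_j|\pl_jM| .
\]
The function $v$ is non-decreasing and left-continuous. Since $\Delta V=nV$, we have $\int_{\Sigma_t}\pl_\nu V\ds=v(t)+E$ for $t>0$. By Theorem \ref{HK} and Lemma \ref{flow}, the \emph{Heintze-Karcher deficit}
\[
\cD(t)=(n-1)\int_{\Sigma_t}\frac VH\ds-v(t)
\]
is non-negative for almost every $t$. Our quantity is
\begin{equation}\label{Q}
Q(t)=\int_\Sigma VH_+\ds+2\int_0^te^{-at'}\big(v(t')+E\big)\,dt'-e^{-at}\Big((n-1)v(t)-\frac{2E}a\Big).
\end{equation}
Since $\gamma_j=(1-\frac{n(n-1)}2c_j)\kappa_j|\pl_jM|$, the number $Q(0)$ is $n-1$ times the left side of \eqref{mink}.

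\begin{Proposition}\label{monotone}
As measures on $[0,\infty)$,
\begin{equation}\label{dQ}
dQ=e^{-at}\big(nv\,dt-(n-1)\,dv\big)\leq-ne^{-at}\cD\,dt\leq0 .
\end{equation}
Moreover, for almost every $t$,
\begin{equation}\label{Qlower}
e^{at}Q(t)\geq2(n-1)\int_{\Sigma_t}(V-\pl_\nu V)\ds-(n-1)\cD(t)-C .
\end{equation}
\end{Proposition}

\begin{proof}
The identity in \eqref{dQ} follows by differentiating \eqref{Q}. The coarea formula gives $dv\geq n\big(\int_{\Sigma_t}V/H\ds\big)dt$, and hence the inequality. By Proposition \ref{growth},
\[
e^{at}Q(t)\geq\int_{\Sigma_t}VH\ds-(n-1)v(t)+\frac{2E}a .
\]
Since $H\geq2(n-1)-(n-1)^2/H$, we have $\int_{\Sigma_t}VH\ds\geq2(n-1)\int_{\Sigma_t}V\ds-(n-1)(v+\cD)$. Substituting $v=\int_{\Sigma_t}\pl_\nu V\ds-E$ gives \eqref{Qlower}.
\end{proof}

\section{The Limit of $Q(t)$ as $t\to\infty$}\label{sec:limit}

The integral in \eqref{Qlower} involves no curvature. It can be estimated from the position and the area of $\Sigma_t$ alone.

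\begin{Lemma}\label{asymptotic}
We have
\[
\liminf_{t\to\infty}\,|\Sigma_t|^{-a}\int_{\Sigma_t}(V-\pl_\nu V)\ds\geq\tfrac12\kk\,w^{\frac1{n-1}} .
\]
\end{Lemma}

\begin{proof}
Let $L=e^{t/(n-1)}$. By Lemma \ref{flow}, $\rho$ is comparable to $L$ on $\Sigma_t$, and $|\Sigma_t|^a$ is comparable to $L^{n-2}$. By \eqref{alh}, replacing $(g,V)$ by $(\bar g,\bar V)$ changes both the integral and $|\Sigma_t|^a$ by $o(L^{n-2})$. So in this proof we compute with $\bar g$. All integrals are over $\Sigma_t$.

Let $e_\rho=\bar V\pl_\rho$ be the unit radial field, and let $z=\bar g(\nu,e_\rho)$. Then $\bar D\bar V=\rho e_\rho$. Put $X=\int(1-z)\ds\geq0$. Since $\bar V=\rho+\frac12\kk\rho^{-1}+O(\rho^{-3})$,
\begin{equation}\label{G}
G:=\int(\bar V-\rho z)\ds\geq cLX+\frac\kk2\int\rho^{-1}\ds-o(L^{n-2}).
\end{equation}
At times when $X>L^{n-2}$, this gives $G\geq cL^{n-1}-CL^{n-2}$, which is more than we need. So assume $X\leq L^{n-2}$. The field $\rho^{1-n}e_\rho$ is divergence-free, so $\int\rho^{1-n}z\ds=w$. Hence
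\begin{equation}\label{degree}
\int\rho^{1-n}\ds=w+o(1).
\end{equation}
For $\kk=0$ the claim follows from \eqref{G}. For $\kk=-1$ it follows from \eqref{G}, \eqref{degree} and H\"older's inequality $\int\rho^{-1}\ds\leq(\int\rho^{1-n}\ds)^{\frac1{n-1}}|\Sigma_t|^a$.

Let $\kk=1$. We adapt a projection argument used by Li-Xu \cite{LX} in hyperbolic space. Regard $\Sigma_t$ as a hypersurface of the cone $d\rho^2+\rho^2\hg$. It bounds a region containing the vertex, of volume $\cV/n$, where $\cV=\int\rho z\ds$. Its area in the cone is
\[
\mathcal P=\int\sqrt{z^2+\bar V^2(1-z^2)}\ds=\int\sqrt{\bar V^2-\rho^2z^2}\ds .
\]
In a cone of non-negative Ricci curvature, balls about the vertex minimize perimeter for given volume \cite{MR}. Our cone is Ricci-flat, so $\mathcal P\geq w^{\frac1n}\cV^{\frac{n-1}n}$. The triangle inequality in $\mathbb R^2$ gives $\int\bar V\ds\geq(\cV^2+\mathcal P^2)^{1/2}$. Also $\cV=(1+o(1))\int\rho\ds\to\infty$. Hence
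\[
G\geq\big(\cV^2+w^{\frac2n}\cV^{2-\frac2n}\big)^{1/2}-\cV=\big(\tfrac12-o(1)\big)w^{\frac2n}\cV^{\frac{n-2}n}.
\]
By H\"older's inequality and \eqref{degree},
\[
|\Sigma_t|\leq\Big(\int\rho\ds\Big)^{\frac{n-1}n}\Big(\int\rho^{1-n}\ds\Big)^{\frac1n}=(1+o(1))\,\cV^{\frac{n-1}n}w^{\frac1n}.
\]
Together these give $G\geq(\frac12-o(1))w^{\frac1{n-1}}|\Sigma_t|^a$.
\end{proof}

\begin{Proposition}\label{limit}
$\displaystyle\lim_{t\to\infty}Q(t)\geq Q_*:=(n-1)\kk\,w^{\frac1{n-1}}\cA(\Omega)^a$.
\end{Proposition}

\begin{proof}
Since $|\Sigma_t|=e^t\cA(\Omega)$, inequality \eqref{Qlower} and Lemma \ref{asymptotic} give
\[
(n-1)e^{-at}\cD(t)\geq Q_*-Q(t)-o(1)
\]
for almost every $t$. Suppose the claim is false. Then there is $\delta>0$ such that, for large $t$, the function $y=Q_*-\delta-Q$ is positive and $(n-1)e^{-at}\cD\geq y$. By \eqref{dQ}, $dy\geq\frac n{n-1}y\,dt$. Hence $y\geq ce^{\frac n{n-1}t}$.

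On the other hand, $v(t)\leq Ce^{\frac n{n-1}t}$ by \eqref{C0}. So \eqref{Q} gives $y\leq Ce^{(\frac n{n-1}-a)t}$. As $a>0$, this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Propositions \ref{monotone} and \ref{limit} give $Q(0)\geq Q_*$, which is \eqref{mink}.

Let $\Omega=\{s<\rho<\rho_1\}$ in a Kottler space. The unit radial field has non-negative divergence, so $\cA(\Omega)=w\rho_1^{n-1}$. Moreover,
\[
\int_\Sigma VH\ds=(n-1)w(\rho_1^n+\kk\rho_1^{n-2}-2m),\qquad v(0)=w\rho_1^n,\qquad E=(n-2)wm .
\]
So $Q(0)=(n-1)\kk w\rho_1^{n-2}=Q_*$, and equality holds.

Conversely, suppose that $Q(0)=Q_*$. Then $Q$ is constant. By \eqref{dQ}, $v$ is continuous on $[0,\infty)$ and $\cD=0$ almost everywhere. Call $t$ \emph{good} if (F3) holds at $t$ and $\cD(t)=0$. For good $t$, Lemma \ref{HK_equality}(1) shows that the regular part of $\Sigma_t$ is umbilical, so its second fundamental form is bounded. Every tangent cone of $\Sigma_t$ then has totally geodesic regular part, and an area-minimizing cone with this property is a hyperplane. Thus $\Sigma_t$ has no singular points.

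The function $u$ is locally bounded and $M$ is connected. So for large $t$ one component $U_t$ of $\Omega_t$ contains $\pl M$, and these components exhaust $M$. By Lemma \ref{HK_equality}(2), $J=1$ and $U_t$ is a warped product for all large good $t$. These structures agree with each other, because $\psi=(n-1)V/H$ on the level sets of $V$. By Lemma \ref{warped}, $(M,g,V)$ is a Kottler space.

It remains to identify $\Omega$. Let $\rho$ now be the coordinate in \eqref{kottler}. Since $J=1$, Lemma \ref{HK_equality}(2) applies at every good time. So the component of $\Omega_t$ containing $\pl M$ is $\{\rho<\rho(t)\}$, where $\rho(t)$ is non-decreasing and unbounded.

Suppose that $\rho(t)$ jumps at some $t_*>0$. Take good times $t<t_*<t'$ close to $t_*$. A ball of fixed small radius centered on $\{\rho=\rho(t)\}\subset\Sigma_t$ lies in $\Omega_{t'}$, while a definite fraction of it lies outside $\Omega_t$. This contradicts the continuity of $v$.

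Hence the values $\rho(t)$ are dense in $(\rho_1,\infty)$, where $\rho_1=\lim_{t\to0}\rho(t)$. As $u=t$ on $\{\rho=\rho(t)\}$, we get $u>0$ on $\{\rho>\rho_1\}$. So $\Omega\subset\{s<\rho<\rho_1\}\subset\Omega_t$ for all good $t$. By the continuity of $v$ at $0$, the first two sets have the same volume. Since $\pl\Omega$ is smooth, they coincide. \qed

\section{The Gradient Estimate and Applications}\label{sec:app}

\subsection{Kottler Barriers}
Let $W=|DV|^2$ and $P=W-V^2$. The tensor $\mathcal T=D^2V-Vg$ is trace-free, and $DP=2\mathcal T(DV)$. Bochner's formula and \eqref{static} give, wherever $V>0$ and $W>0$,
\begin{equation}\label{bochner}
\Delta P-\frac{\langle DV,DP\rangle}V=2|\mathcal T|^2\geq\frac n{2(n-1)}\frac{|DP|^2}W .
\end{equation}
The inequality holds because the square of each eigenvalue of $\mathcal T$ is at most $\frac{n-1}n|\mathcal T|^2$.

We compare with Kottler spaces whose curvature parameter $k$ is any real number. Let $s>0$ with $ns^2+(n-2)k>0$, and let $2m=s^n+ks^{n-2}$. For $\psi\geq s$ put
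\[
V^2=\psi^2+k-2m\psi^{2-n},\qquad \varphi=\frac12\frac{d(V^2)}{d\psi}=\psi+(n-2)m\psi^{1-n}.
\]
The function $\psi^{n-1}\varphi$ is increasing and is positive at $s$. So $\varphi>0$, and $\psi$ is a smooth function of $V^2\in[0,\infty)$. Define $W_{k,s}(V)=\varphi^2$ and $p(V)=W_{k,s}(V)-V^2$. Direct computation gives
\begin{gather}
p=-k+2(n-1)m\psi^{2-n}+(n-2)^2m^2\psi^{2-2n},\qquad p'=-2(n-1)(n-2)m\psi^{-n}V,\label{p}\\
\Big(p''-\frac{p'}V\Big)W_{k,s}+nVp'=\frac n{2(n-1)}(p')^2,\label{ode}\\
W_{k,s}(V)=n(n-2)(k-V^2)+\Big(\frac{n\psi^2-(n-2)(k-V^2)}{2\psi}\Big)^2 .\label{envelope}
\end{gather}

On $M$ consider $Z=W-W_{k,s}(V)=P-p(V)$. By \eqref{bochner} and \eqref{ode}, wherever $V>0$ and $W>0$,
\begin{equation}\label{elliptic}
\Delta Z-\Big(\frac1V+\frac{np'}{(n-1)W}\Big)\langle DV,DZ\rangle+\Big(p''-\frac{p'}V\Big)Z\geq0 .
\end{equation}
For $n=3$ this is the inequality of \cite{BS,CS}. The coefficient of $Z$ has the sign of $m$. However, the strong maximum principle at a zero maximum needs no sign condition, and $W>0$ wherever $Z=0$. We conclude:
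\begin{equation}\label{smp}
\text{if $Z\leq0$ on an open subset of $\{V>0\}$, then its zero set there is open.}
\end{equation}

\begin{Lemma}[Sweeping]\label{sweep}
Let $V_1\geq0$, and let $s_1>0$ with $ns_1^2+(n-2)\kk>0$. Suppose that $W<W_{\kk,s}(V_1)$ on $\{V=V_1\}$ for every $s\geq s_1$. Then $W\leq W_{\kk,s_1}(V)$ on $\{V\geq V_1\}$.
\end{Lemma}

\begin{proof}
If $m\geq0$, then $W_{k,s}\geq s^2$. So only a compact range of $s$ matters in the hypothesis, and it remains true with $\kk$ replaced by any sufficiently close $k<\kk$. Fix such a $k$, and let $Z_s=W-W_{k,s}(V)$. We claim that $Z_s<0$ on $\{V\geq V_1\}$ for all $s\geq s_1$.

By \eqref{end}, $P\to-\kk<-k$ at infinity. By \eqref{p}, $p\geq-k$ when $m\geq0$, and $p\to-k$ as $V\to\infty$, uniformly for bounded $s\geq s_1$. Hence there is a compact set outside which $Z_s<0$ for all $s\geq s_1$. On that compact set, $Z_s\leq W-s^2<0$ for large $s$.

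If the claim fails, there is therefore a largest $s\geq s_1$ for which it fails. For this $s$ we have $Z_s\leq0$ on $\{V\geq V_1\}$, and the zero set there is a non-empty compact subset of $\{V>V_1\}$. It is open by \eqref{smp}. This is impossible, since $M$ is connected and non-compact. The lemma follows by letting $k\to\kk$.
\end{proof}

\begin{Lemma}\label{lower}
If $\kk=1$, then $\max_{\{V=V_1\}}W\geq n(n-2)(1-V_1^2)$ for every $V_1\in[0,1)$.
\end{Lemma}

\begin{proof}
Suppose not. By \eqref{envelope}, Lemma \ref{sweep} then applies for every $s_1>0$. At $V=1$ we have $\psi^n=2m$ and $\varphi=\frac n2\psi$, so $W_{1,s_1}(1)\to0$ as $s_1\to0$. Hence $DV=0$ on $\{V=1\}$. But $V$ is subharmonic. So Hopf's lemma gives $DV\neq0$ at a point where a small ball in $\{V<1\}$ touches $\{V=1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}
The bound $\kappa^2\geq n(n-2)\kk$ is trivial for $\kk\leq0$. For $\kk=1$ it is Lemma \ref{lower} with $V_1=0$. Let $s$ be given by \eqref{s}, so that $W_0=W_{\kk,s}$. Every Kottler space of horizon radius greater than $s$ has surface gravity greater than $\kappa$. Applying Lemma \ref{sweep} with $V_1=0$ and letting $s_1\searrow s$, we get
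\[
Z=W-W_0(V)\leq0\quad\text{on }M.
\]
By \eqref{smp}, either $Z\equiv0$ or $Z<0$ in the interior.

Suppose that $Z\equiv0$. Then $V$ is proper and has no critical points, so $M$ is diffeomorphic to $[0,\infty)\times\pl M$. With $\nu=DV/|DV|$ we have $\mathcal T(\nu)=\frac12p'\nu$. By \eqref{ode}, equality holds in \eqref{bochner}, so $\mathcal T=-\frac{p'}{2(n-1)}g$ on $\nu^\perp$. By \eqref{p}, the level sets of $V$ have $A=\frac V\psi g$. Since $|D\psi|=V$, it follows that $g=V^{-2}d\psi^2+\psi^2g_0$. By Lemma \ref{warped}, this is the Kottler space of horizon radius $s$.

Now suppose that $Z<0$ in the interior, which is (1). We claim that for some $\delta>0$,
\begin{equation}\label{hopf}
Z\leq-\delta V^2\quad\text{near }\pl M .
\end{equation}
Let $\mathcal L$ be the operator in \eqref{elliptic}, with the coefficient of $Z$ replaced by $\min\{p''-p'/V,0\}$. Since $Z\leq0$, we still have $\mathcal LZ\geq0$. As $p'=O(V)$,
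\[
\mathcal L(V^2+V^3)=3WV+O(V^2)>0
\]
on a thin collar $\{0<r\leq\epsilon\}$. Choose $\delta>0$ so that $Z+\delta(V^2+V^3)\leq0$ on $\{r=\epsilon\}$. This function is also non-positive on $\pl M$, and it has no positive maximum inside the collar. This proves \eqref{hopf}.

Near a horizon with $\kappa_j=\kappa$, apply \eqref{gauss} and \eqref{W_horizon} both to $M$ and to the model. This gives
\[
Z=\tfrac12\big((n-1)(n-2)\kk s^{-2}-R_{\pl_jM}\big)V^2+O(V^3).
\]
So \eqref{hopf} implies (2).

For (3) we use the vector field of Borghini \cite{Bor}. Let $F(V)=(\psi^n+(n-2)m)^{-1}$. Then $F'=-nVF/W_0$, so in the interior
\[
\Div\big(F(V)DV\big)=nVF\Big(1-\frac W{W_0}\Big)>0 .
\]
We have $F(0)=(\kappa s^{n-1})^{-1}$. Since $V^nF\to1$ at infinity, the flux through $\{\rho=L\}$ tends to $w$ as $L\to\infty$. The divergence theorem gives (3). \qed

\subsection{Proofs of the Uniqueness Theorems}

\begin{proof}[Proof of Theorem \ref{spherical}]
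The inequality is part of Theorem \ref{comparison}. Suppose that $\kappa^2=n(n-2)$. Then $ns^2=n-2$, and \eqref{envelope} gives $W_0(V)=n(n-2)(1-V^2)+O(V^4)$ as $V\to0$. If $(M,g,V)$ were not the Kottler space of horizon radius $s$, then \eqref{hopf} would give $W<n(n-2)(1-V_1^2)$ on $\{V=V_1\}$ for small $V_1>0$. This contradicts Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
If $\sum_j\gamma_j\leq0$, then \eqref{horizon_mink} is an equality, and Theorem \ref{main} applies. Under the other hypothesis, item (2) of Theorem \ref{comparison} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Suppose that $(M,g,V)$ is not a Kottler space. By Theorem \ref{comparison},
\[
R_{\pl_1M}>-(n-1)(n-2)s^{-2},\qquad |\pl_1M|<ws^{n-1}.
\]
If $n=3$, the Gauss-Bonnet theorem gives $4\pi\chi(\pl_1M)>-2w=4\pi\chi(\hS)$, contrary to (1).

If $n\geq4$, H\"older's inequality shows that the Yamabe constant of $\pl_1M$ is at least
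\[
-(n-1)(n-2)s^{-2}|\pl_1M|^{\frac2{n-1}}>-(n-1)(n-2)w^{\frac2{n-1}} .
\]
The right side is the Yamabe constant of $(\hS,\hg)$, so this contradicts (3).

Finally, (2) implies (3). Indeed, for $n=4$ the metric $\hg$ is hyperbolic. By Perelman's work, it has the largest Yamabe constant among all metrics on $\hS$; see \cite[Section 93]{KL}.
\end{proof}

\end{document}
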